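\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathrm{S}^2}
\setlist[enumerate]{label = {\rm (\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\title[Automorphism groups of Matsuo algebras]{An elementary determination of the automorphism groups of Matsuo algebras}
\author{Claude}
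\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Desmet's description of the identity component of the automorphism group scheme of a Matsuo algebra in characteristic not $2$ or $3$. The only result on $3$-transposition groups that it needs is the description of the planes of a Fischer space.
\end{abstract}
\maketitle

\section{Introduction}
A Matsuo algebra is a commutative non-associative algebra built from a $3$-transposition group and a scalar $\eta$. These algebras go back to the work of Atsushi Matsuo on vertex operator algebras \cite{matsuo}, and they are basic examples of the \emph{axial algebras of Jordan type} of Jonathan Hall, Felix Rehren and Sergey Shpectorov \cite{HRS}. For $\eta=\frac12$, some of them have continuous symmetries. Tom De Medts and Felix Rehren showed in \cite{DMR} that the groups $S_n$ and $3^2\colon 2$ give Jordan algebras. Ilya Gorshkov, Sergey Shpectorov and Alexei Staroletov found \emph{solid} lines in the non-Jordan algebra of $3^3\colon S_4$ \cite{GSS}, and by a theorem of Jari Desmet such lines give rise to derivations \cite[Theorem~1.2]{solid}.

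Desmet then proved in \cite{desmet} that there are essentially no further examples. In characteristic not $2$ or $3$, the automorphism group scheme of a finite-dimensional connected Matsuo algebra is smooth. It is finite unless $\eta=\frac12$ and the group has central type $S_n$ or $3^n\colon W$, with $W$ a simply laced Weyl group of rank $n$. For $S_n$ it is a projective orthogonal group, and for $3^n\colon W$ it is a split extension of an $n$-dimensional torus by the automorphism group of the root system. His proof runs through the list of $4$-generated $3$-transposition groups. It solves a linear system in three of them and handles two more by results of Hall and Leonard Soicher \cite{hallsoicher}. It then identifies the group by classification theorems of Hall \cite{hall} and of Hans Cuypers and Hall \cite{CH92,CH95}.

In this paper, we prove the same result (Theorem~\ref{thm:main}) with neither the list nor the classification theorems. The main observation is that the derivations form a module for the group. If $d$ is a derivation and $a$ is a transposition, then $d-d^a$ is a derivation whose values on the neighbours of $a$ are given by a formula in the single vector $d(a)$. Applying it to the product of two neighbours gives conditions on $d(a)$ from which the Fischer space can be read off. Our statement also adjusts \cite{desmet} in two cases. The bilinear form attached to $S_n$ is degenerate when $\kar k$ divides $n$, and the root system $A_2$ gives a unitary group instead of a torus.

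Several ingredients are not new. The passage to derivations and the relations of Lemma~\ref{lem:rel} come from \cite{desmet}. So do the weight basis and the normalizer argument in Section~\ref{sec:torus}. The two matrix models are those of \cite{DMR}. Propositions~\ref{prop:sym} and~\ref{prop:weyl} are special cases of the theory in \cite{hall,CH92,CH95}, for which we give direct proofs. Recovering a root system from a table of inner products is a classical device, see for instance \cite{CGSS}.

\subsection{Outline of the paper}
In Section~\ref{sec:rel}, we derive the conditions on $d(a)$. In Section~\ref{sec:local}, we evaluate them on two configurations, claws and affine planes. In Section~\ref{sec:class}, we show that a non-zero derivation forces the Fischer space to come from a symmetric group or from a root system. The automorphism groups of these algebras are computed in Section~\ref{sec:aut}.

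\subsection{Notation}
We work over a field $k$ with $\kar k\neq 2,3$ and algebraic closure $\bar k$. Group schemes are printed in bold. Algebra products carry a dot, while juxtaposition is the product of group elements or of matrices. Thus $x^{pq^a}$ is the image of $x$ under the product of $p$ and $q^a=aqa$.

\section{Preliminaries}
\subsection{$3$-transposition groups and Fischer spaces}
A \emph{$3$-transposition group} $(G,D)$ is a group $G$ with a generating conjugacy class $D$ of involutions, any two of which have a product of order at most $3$. We take $D$ to be finite, except in the remark that closes Section~\ref{sec:class}. For distinct $a,b\in D$, we write $a\perp b$ if they commute. Otherwise we write $a\sim b$ and call them \emph{collinear}, or \emph{neighbours}. In that case $a^b=b^a$, and $\{a,b,a^b\}$ is a \emph{line}.

The points $D$ and these lines form the \emph{Fischer space} of $(G,D)$, and its isomorphism class is the \emph{(central) type} of the group. A \emph{subspace} is a subset that is closed under conjugation by its own elements. It is \emph{connected} if the graph $\sim$ on it is connected. We use the following basic fact, see \cite[(1.6)]{fischer} or \cite[(18.2)]{aschbacher}. Two distinct intersecting lines generate either a \emph{dual affine plane}, formed by the six transpositions of $S_4$, or an \emph{affine plane}, which is $\F_3^2$ with $y^p=-y-p$.

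\begin{lemma}\label{lem:fischer}\leavevmode
\begin{enumerate}
\item Let $p$ be a point off a line $L$ that has a neighbour on $L$. If $p$ and $L$ generate an affine plane, then $p$ has three neighbours on $L$. Otherwise it has exactly two.
\item A connected subspace $E$ that contains some point together with all its neighbours is equal to $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is seen in the two planes. In (ii), the group $\langle E\rangle$ is transitive on $E$, because collinear points are conjugate in the group they generate. So $E$ contains the neighbours of each of its points, and is therefore $G$-invariant.
\end{proof}

\begin{definition}
A line is \emph{vertical} if it lies in every affine plane that it meets. A \emph{claw} at a point $a$ is a set of three pairwise commuting neighbours of $a$.
\end{definition}

The first term is borrowed from \cite{GSS,desmet}, where it refers to the lines $L_\alpha$ below.

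\begin{example}\label{ex:weyl}
Let $\Phi$ be an irreducible simply laced root system of rank $n$, with $(\alpha,\alpha)=2$ for all roots. Let $\Lambda$ be its root lattice and $W$ its Weyl group. In the group $3^n\colon W=\Lambda/3\Lambda\rtimes W$, the elements
\[ [\alpha,t]=[-\alpha,-t]=(t\alpha,\sigma_\alpha),\qquad \alpha\in\Phi,\ t\in\F_3, \]
form a class $D(\Phi)$ of $3$-transpositions. Its lines are the sets $L_\alpha=\{[\alpha,t]\mid t\in\F_3\}$ and the sets
\begin{equation}\label{eq:lines}
\{[\alpha,r],[\beta,s],[\gamma,t]\}\quad\text{with }\alpha+\beta+\gamma=0\text{ and }r+s+t=0.
\end{equation}
Thus $D(A_1)$ is a line and $D(A_2)$ is an affine plane. The roots underlying any affine plane of $D(\Phi)$ form a subsystem without orthogonal pairs, which must have type $A_2$. So the plane is a union of three lines $L_\alpha$, and every $L_\alpha$ is vertical.
\end{example}

\subsection{Matsuo algebras}
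For $\eta\in k$, the algebra $M_\eta(G,D)$ has basis $D$ and product
\[ a\cdot a=a,\qquad a\cdot b=0\ \text{ if }a\perp b,\qquad a\cdot b=\tfrac\eta2(a+b-a^b)\ \text{ if }a\sim b. \]
These are the \emph{connected Matsuo algebras}, and a \emph{Matsuo algebra} is a direct sum of them. From now on $M=M(G)=M_{1/2}(G,D)$. Conjugation extends linearly to an action of $G$ on $M$ by automorphisms. Since $a^b=a+b-4a\cdot b$ for $a\sim b$, a set of points that generates the space $D$ also generates the algebra $M$.

Let $\phi$ be the $G$-invariant symmetric bilinear form on $M$ for which $\phi(a,b)$ is $4$, $1$ or $0$ according as $a=b$, $a\sim b$ or $a\perp b$. The multiplication then takes the familiar form
\begin{equation}\label{eq:prod}
4\,a\cdot y=y-y^a+\phi(a,y)\,a\qquad(a\in D,\ y\in M).
\end{equation}
We write $x_b$ for the coefficient of $b\in D$ in $x\in M$, and $k\pi$ for the span of a subset $\pi\subseteq D$.

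\subsection{Group schemes}
\begin{lemma}\label{lem:scheme}
Let $A$ be a finite-dimensional algebra, and let $\mathbf H$ be a smooth closed subgroup of $\bAut(A)$ with $\dim\Der(A)\le\dim\mathbf H$. Then $\bAut(A)$ is smooth with identity component $\mathbf H^\circ$. It equals $\mathbf H$ if the two groups have the same $\bar k$-points.
\end{lemma}
\begin{proof}
The Lie algebra of $\bAut(A)$ is $\Der(A)$, so $\dim\mathbf H\le\dim\bAut(A)\le\dim\Der(A)$. Equality in the second place means that $\bAut(A)$ is smooth \cite[Chapter~1]{milne}. Equality in the first place then makes $\mathbf H$ a union of connected components.
\end{proof}

\section{Relations for derivations}\label{sec:rel}
For $a\in D$, consider the vector space
\[ X_a=\{d(a)\mid d\in\Der(M)\}. \]
If $d$ is a derivation and $g\in G$, then $d^g\colon y\mapsto d(y^{g^{-1}})^g$ is also a derivation. Hence $(X_a)^g=X_{a^g}$. The next lemma is a coordinate-free version of \cite[Lemma~3.1]{desmet}.

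\begin{lemma}\label{lem:rel}
Let $d\in\Der(M)$ and $a,b\in D$.
\begin{enumerate}
\item Every $x\in X_a$ satisfies $x^a=-x$. In particular, $x_b\neq0$ implies $b\sim a$.
\item If $a\perp b$, then $d(a)^b+d(b)^a=d(a)+d(b)$.
\item If $a\sim b$, then $\phi(a,d(b))=-\phi(b,d(a))$ and
\[ d(a^b)=d(a)^b+d(b)^a+\phi(b,d(a))\,(a-b). \]
\end{enumerate}
\end{lemma}
\begin{proof}
From $a\cdot a=a$ we get $2a\cdot x=x$, so $x+x^a=\phi(a,x)a$ by \eqref{eq:prod}. Applying $\phi(a,-)$ gives $2\phi(a,x)=4\phi(a,x)$. Hence $\phi(a,x)=0$, and (i) follows.

Put $z=\phi(a,d(b))\,a+\phi(b,d(a))\,b$. By \eqref{eq:prod},
\[ 4\,d(a\cdot b)=d(a)+d(b)-d(a)^b-d(b)^a+z. \]
If $a\perp b$, then the left side vanishes. So does $z$, because each of $a,b$ fixes the other and negates its own image under $d$. This proves (ii).

If $a\sim b$, put $c=a^b=a+b-4a\cdot b$. Then $d(c)=d(a)^b+d(b)^a-z$. The three vectors $d(c)$, $d(a)^b$ and $d(b)^a$ lie in $X_c$, so $z^c=-z$ by (i). As $c$ swaps $a$ and $b$, this proves (iii).
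\end{proof}

\begin{definition}
A line $\{a,b,c\}$ is \emph{mobile} if $b-c\in X_a$.
\end{definition}

This does not depend on the order of the three points, since $\langle a,b\rangle$ permutes them as $S_3$. The following lemma is the key to the proof.

\begin{lemma}\label{lem:key}
Let $x\in X_a$.
\begin{enumerate}
\item If $b\sim a$ and $\phi(b,x)\neq0$, then the line through $a$ and $b$ is mobile.
\item Let $p,q$ be neighbours of $a$, and let $\pi$ be the subspace generated by $a,p,q$. Then, modulo $k\pi$,
\[ x^{pq^a}+x^{qp^a}\equiv\begin{cases}x^p+x^q&\text{if }p\perp q,\\ x^z&\text{if $\{p,q,z\}$ is a line and $z\sim a$.}\end{cases} \]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=d(a)$, and let $\delta$ be the derivation $d-d^a$. For every $b\sim a$, Lemma~\ref{lem:rel}(iii) gives
\begin{equation}\label{eq:delta}
\delta(b^a)=d(b^a)-d(b)^a=x^b+\phi(b,x)\,(a-b).
\end{equation}
Both $\delta(b^a)$ and $x^b$ lie in $X_{b^a}$, which proves (i). For $b\in\pi$, equation \eqref{eq:delta} says that $\delta(b^a)\equiv x^b$ modulo $k\pi$, and $k\pi$ is invariant under $\langle\pi\rangle$. So (ii) is Lemma~\ref{lem:rel}(ii),(iii) for the derivation $\delta$ and the points $p^a,q^a$.
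\end{proof}

\section{Derivations on claws and affine planes}\label{sec:local}
\subsection{Claws}
The first case of Lemma~\ref{lem:key}(ii) takes the place of the computation for $W(D_4)$ in \cite[Section~4.1]{desmet}.

\begin{lemma}\label{lem:claw}
If $x\in X_a$ and $b$ belongs to a claw at $a$, then $x_b=0$.
\end{lemma}
\begin{proof}
Let $\{b,p,q\}$ be a claw at $a$. The points $a^p=p^a$ and $a^q=q^a$ commute. Conjugating by $q$, we see that $a^{pq}$ commutes with $a$, and so $p^{q^a}=a^{pqa}=a^{pq}$. The same holds for any two points of the claw.

The points $a,p,q$ generate a dual affine plane $\pi$. We have $b\notin\pi$, since $q$ is the only point of $\pi$ with $q\perp p$. The coefficient of $b$ in Lemma~\ref{lem:key}(ii) therefore gives
\[ x_{b^{q^ap}}+x_{b^{p^aq}}=2x_b. \]
Both subscripts on the left equal $a^{bpq}$. Put $z=a^{bpqa}$. Then $x_b=-x_z$ by Lemma~\ref{lem:rel}(i). As $z$ is symmetric in $b,p,q$, it follows that \emph{the coefficients of $x$ are constant on every claw at $a$}.

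Suppose that $x_b\ne0$. Then $x_z=-x_b=-x_p\neq0$, so $z\sim a$ and $z\neq b,p$. Conjugating the commuting pair $a^{pq},a$ by $ba$ shows that $z$ commutes with $b$. By symmetry, it commutes with $p$. So $\{b,p,z\}$ is a claw at $a$ and $x_z=x_b$, a contradiction.
\end{proof}

\subsection{Affine planes}
The second case of Lemma~\ref{lem:key}(ii) allows us to restrict $x$ to an affine plane. This is where the classification needs $\kar k\neq3$.

\begin{lemma}\label{lem:affine}
Let $\pi$ be an affine plane and $a\in\pi$.
\begin{enumerate}
\item If $x\in X_a$ and $x_b\neq0$ for some $b\in\pi$, then the line through $a$ and $b$ is mobile.
\item Every mobile line through $a$ lies in $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a line $\{p,q,z\}$ of $\pi$ that misses $a$, and put $u=a\,p\,q^az$ and $v=a\,q\,p^az$ in $G$. Identify $\pi$ with $\F_3^2$ so that $a=0$. The product of two points $y,y'$ acts on $\pi$ as the translation by $y-y'$. So $u$ and $v$ both act as the translation by $-p-q-z=0$, that is, they fix $\pi$ pointwise.

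Let $x\in X_a$. Applying $z$ to the congruence in Lemma~\ref{lem:key}(ii) and using $x=-x^a$, we find that $x+x^u+x^v\in k\pi$. Comparing coefficients on $\pi$ now gives
\begin{equation}\label{eq:restrict}
x+x^u+x^v=3x',\qquad\text{where }x'=\sum_{y\in\pi}x_y\,y.
\end{equation}
Since $u$ and $v$ fix $a$, we conclude that $x'\in X_a$. The coefficients of $x'$ sum to zero by Lemma~\ref{lem:rel}(i), and any two points of $\pi$ are collinear. Hence $\phi(b,x')=3x_b$ for $b\in\pi$, and (i) follows from Lemma~\ref{lem:key}(i).

For (ii), suppose that $x=b-b^a\in X_a$ with $b\sim a$ and $b\notin\pi$. Then $x'=0$, so $x+x^u+x^v=0$. Each of these three terms has the form $y-y^a$ for a line $\{a,y,y^a\}$. Some line occurs an odd number of times, and then $y$ has coefficient $\pm1$ or $\pm3$ in the sum. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
If $D$ contains an affine plane, then every line lies in an affine plane.
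\end{lemma}
\begin{proof}
Suppose that the line through $a$ and $b$ lies in none. By transitivity, $a$ lies in an affine plane $\pi$. By Lemma~\ref{lem:fischer}(i), each of the four lines of $\pi$ through $a$ has exactly one point that commutes with $b$. But the points of $\pi$ that commute with $b$ form a subspace, and $\pi$ has no subspace of size four.
\end{proof}

\begin{corollary}\label{cor:vertical}
Suppose that $D$ contains an affine plane. If $x\in X_a$ and $x_b\neq0$, then the line through $a$ and $b$ is vertical.
\end{corollary}
\begin{proof}
It is mobile by Lemmas~\ref{lem:cover} and~\ref{lem:affine}(i), and hence vertical by Lemma~\ref{lem:affine}(ii).
\end{proof}

\section{Classification of Matsuo algebras with derivations}\label{sec:class}
We are left with two questions on Fischer spaces, one for spaces without affine planes and one for spaces with them.

\begin{proposition}\label{prop:sym}
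Suppose that $D$ contains no affine plane, and that some neighbour $b$ of a point $a$ belongs to no claw at $a$. Then $D$ is the Fischer space of a symmetric group.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fischer}(i), a point off a line has $0$ or $2$ neighbours on it. We use this repeatedly. Put
\[ C=\{a,b^a\}\cup\{p\in D\mid p\sim a,\ p\perp b\}. \]
Then $C$ consists of $a$ and exactly one further point from each line through $a$. The points of $C$ are pairwise collinear: a point $p$ of the last set is collinear with $a$ and $b^a$, and two commuting points of that set would form a claw with $b$. Moreover, $C$ contains no line, since such a line would miss $a$ and consist of three neighbours of $a$.

So for distinct $p,q\in C$, the point $p^q$ lies outside $C$, and its neighbours in $C$ are exactly $p$ and $q$. Let $\Omega=C\sqcup\{0\}$. Then
\[ \{0,p\}\mapsto p,\qquad\{p,q\}\mapsto p^q \]
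is a bijection from the $2$-subsets of $\Omega$ onto a subset $E$ of $D$. Conjugation by $p\in C$ acts on $E$ as the transposition $(0\,p)$, and so $p^q$ acts as $(p\,q)$. Thus $E$ is a subspace isomorphic to the Fischer space of the symmetric group on $\Omega$. It contains $a$ and all its neighbours, so $E=D$ by Lemma~\ref{lem:fischer}(ii).
\end{proof}

\begin{proposition}\label{prop:weyl}
Suppose that $D$ contains an affine plane and a vertical line. Then either $D$ is an affine plane, or the vertical lines partition $D$ and $D\cong D(\Phi)$ for an irreducible simply laced root system $\Phi$ of rank at least $3$.
\end{proposition}
\begin{proof}
By transitivity, every point lies on a vertical line. If a point lies on two, then only one affine plane passes through it. By Lemma~\ref{lem:cover} this plane contains all neighbours of the point, so it equals $D$ by Lemma~\ref{lem:fischer}(ii). Assume from now on that $D$ is not an affine plane. Then the vertical lines partition $D$.

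If two distinct vertical lines do not commute elementwise, then by Lemma~\ref{lem:cover} they are parallel lines of an affine plane. The third parallel line is conjugate to them, so it is vertical too.

\emph{The roots.} Let $\Phi$ be the set of vertical lines equipped with a cyclic order, and write $-\alpha$ for $\alpha$ with the order reversed. In an affine plane, the cyclic order of a line is induced by a unique translation. Call $\{\alpha,\beta,\gamma\}\subseteq\Phi$ a \emph{triple} if it consists of three parallel lines of an affine plane, all ordered by the same translation. Define
\[ (\alpha,\beta)=\begin{cases}\pm2&\text{if }\beta=\pm\alpha,\\ \mp1&\text{if $\alpha$ and $\pm\beta$ are distinct members of a triple},\\ 0&\text{if $\alpha$ and $\beta$ commute elementwise.}\end{cases} \]
This pairing is symmetric, $G$-invariant and odd in each argument. A point of $\alpha$ sends $\alpha$ to $-\alpha$, and fixes $\beta$ if $(\alpha,\beta)=0$. If $\{\alpha,\beta,\gamma\}$ is a triple, it sends $\beta$ to $-\gamma$, because it inverts the translations of the plane.

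We claim that for every triple and every $\xi\in\Phi$,
\begin{equation}\label{eq:sum}
(\alpha,\xi)+(\beta,\xi)+(\gamma,\xi)=0.
\end{equation}
Let $\pi$ be the plane of the triple. If $\xi$ lies in $\pi$, the sum is $\pm(2-1-1)$. Otherwise $\xi$ misses $\pi$. Take a point $p$ of $\xi$ and a line $L$ of $\pi$ that meets $\alpha$, $\beta$ and $\gamma$. An affine plane through $L$ contains the vertical line $\alpha$, so it equals $\pi$ and misses $p$. By Lemma~\ref{lem:fischer}(i), $p$ commutes with a point of $L$, say the one on $\alpha$. Then $(\alpha,\xi)=0$. This point fixes $\xi$ and sends $\beta$ to $-\gamma$, so $(\beta,\xi)=-(\gamma,\xi)$. This proves \eqref{eq:sum}.

Let $E$ be the real vector space with basis $\Phi$, modulo the radical of the pairing. The set $\Phi$ embeds in $E\setminus\{0\}$, since $(\alpha,\beta)=2$ exactly when $\alpha=\beta$. In $E$, the vector $-\alpha$ is the negative of $\alpha$, and every triple sums to zero by \eqref{eq:sum}. Hence each point of $\alpha$ acts on $\Phi$ as the reflection $\sigma_\alpha\colon\beta\mapsto\beta-(\alpha,\beta)\alpha$.

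So $\Phi$ is a finite spanning set of $E$ that is stable under these reflections, with integral Cartan numbers $(\alpha,\beta)$. This is the definition of a root system in \cite[Chapter~VI, \S1.1]{bourbaki}, which does not assume a positive definite form. It is reduced and simply laced by the values of the pairing, and irreducible because $G$ acts transitively on it through the Weyl group $W$.

\emph{The coordinates.} Choose a base $\alpha_1,\dots,\alpha_n$ of $\Phi$ and a point $a_i$ on each $\alpha_i$. These points satisfy the Coxeter relations of $W$. So there is a homomorphism $W\to G$ with $\sigma_{\alpha_i}\mapsto a_i$, and it is compatible with the actions on $\Phi$. Every root is conjugate to a simple root, so the image of $\sigma_\alpha$ is a point of $\alpha$. Call this point $[\alpha,0]$, and call its $t$-th successor on $\alpha$ the point $[\alpha,t]$. Then $[-\alpha,-t]=[\alpha,t]$.

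For a triple $\{\alpha,\beta,\gamma\}$, the points $[\alpha,0],[\beta,0],[\gamma,0]$ form a line, as the three reflections do in $W$. The lines of $\F_3^2$ are its zero-sum $3$-subsets. Hence $[\alpha,r],[\beta,s],[\gamma,t]$ form a line if and only if $r+s+t=0$. The non-vertical lines of $D$ are therefore those in \eqref{eq:lines}, and $D\cong D(\Phi)$. The rank is at least $3$ because $D$ properly contains an affine plane.
\end{proof}

\begin{theorem}\label{thm:class}
If $\Der(M)\neq0$, then $(G,D)$ has type $S_n$, or type $3^n\colon W$ for an irreducible simply laced Weyl group $W$ of rank $n$.
\end{theorem}
\begin{proof}
Choose $a,b\in D$ and $x\in X_a$ with $x_b\neq0$. If $D$ has no affine plane, apply Lemma~\ref{lem:claw} and Proposition~\ref{prop:sym}. Otherwise apply Corollary~\ref{cor:vertical} and Proposition~\ref{prop:weyl}, and recall that $D(A_2)$ is an affine plane.
\end{proof}

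The classification in \cite[Theorem~5.5]{desmet} is phrased in terms of \emph{near-solid} lines. These are the lines $L$ such that every connected subspace through $L$ that is generated by four points, but not by three, has type $S_5$ or is a copy of $D(A_3)$ with $L=L_\alpha$ for some $\alpha$. We do not need this notion, but that form of the result follows as well.

\begin{corollary}\label{cor:nearsolid}
If $D$ contains a near-solid line, then it has type $S_n$ or $3^n\colon W$. If $\Phi$ has rank at least $3$, the near-solid lines of $D(\Phi)$ are the lines $L_\alpha$.
\end{corollary}
\begin{proof}
Let $L=\{a,b,b^a\}$ be near-solid. An affine plane that meets $L$ in a single point would generate with $L$ a subspace violating the definition, so $L$ is vertical. Symmetric groups have no claws. So if $D$ has no affine plane, a claw at $a$ containing $b$ would also generate with $a$ a subspace violating the definition. Now Propositions~\ref{prop:sym} and~\ref{prop:weyl} apply. In $D(\Phi)$ of rank at least $3$, they show that the $L_\alpha$ are the only vertical lines.

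Conversely, let $F\supseteq L_\alpha$ be a connected subspace generated by four points $[\beta_i,t_i]$. As $\langle F\rangle$ is transitive on $F$, we have $F=D(\Psi)$ for an irreducible subsystem $\Psi$ in the span of the $\beta_i$. If the $\beta_i$ were independent, there would be a homomorphism $\lambda\colon\sum\Z\beta_i\to\F_3$ with $\lambda(\beta_i)=t_i$. Then $F$ would lie in the subspace of points $[\beta,\lambda(\beta)]$, which does not contain $L_\alpha$. So $\Psi$ is $A_1$, $A_2$ or $A_3$, and $L_\alpha$ is near-solid.
\end{proof}

\begin{remark}
Theorem~\ref{thm:class} and Corollary~\ref{cor:nearsolid} remain true for infinite $D$, with finitary symmetric groups and locally finite root systems \cite{loosneher}. Finiteness was used only for the set $\Phi$ in Proposition~\ref{prop:weyl}. In general, $\Phi$ meets each finite-dimensional subspace of $E$ in a finite set, because the pairing is non-degenerate on $E$ and takes finitely many values on $\Phi$. The proof then gives a choice of points $[\alpha,0]$ on each finite subsystem, and compactness gives one on all of $\Phi$.
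\end{remark}

\section{The automorphism groups}\label{sec:aut}
\subsection{Algebras of type $S_n$}
Let $V\subseteq k^n$ be the space of columns with sum zero, equipped with the form $u^\top v$. The symmetric $n\times n$ matrices with columns in $V$ form a copy of $\Sq V$, and an algebra under $P\cdot Q=\frac12(PQ+QP)$. It is identified with $M(S_n)$ by $(i\,j)\mapsto\frac12\alpha\alpha^\top$, where $\alpha=\epsilon_i-\epsilon_j$ \cite[Section~3]{DMR}.

Let $\mathbf O(V)\le\mathbf{GL}(V)$ be the stabilizer of the form. If $n\neq0$ in $k$, this is an ordinary orthogonal group, and $\mathbf O(V)/\boldsymbol\mu_2=\mathbf{PGO}(V)$. Otherwise $V$ is the sum of a one-dimensional radical and a non-degenerate space $U$, and $\mathbf O(V)\cong U^*\rtimes(\mathbf O(U)\times\mathbf G_m)$. In both cases $\mathbf O(V)$ is smooth.

We have $uu^\top\cdot vv^\top=\frac12(u^\top v)(uv^\top+vu^\top)$. So every form-preserving endomorphism $\theta$ of $V$ induces an algebra endomorphism $\Sq\theta$. This embeds $\mathbf O(V)/\boldsymbol\mu_2$ in $\bAut(M(S_n))$.

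\begin{theorem}\label{thm:sym}
We have $\bAut(M(S_n))=\mathbf O(V)/\boldsymbol\mu_2$.
\end{theorem}
\begin{proof}
Let $R$ be $\bar k$ or the ring of dual numbers over $\bar k$. By Lemma~\ref{lem:scheme}, it suffices to show that every automorphism $\psi$ of $M\otimes R$ comes from $\mathbf O(V)(R)$. The vectors $\alpha_i=\epsilon_i-\epsilon_{i+1}$ form a basis of $V$, and the points $a_i=\frac12\alpha_i\alpha_i^\top$ generate $M$.

The matrix $P_i=\psi(a_i)$ is symmetric and idempotent. Its image $U_i\subseteq V\otimes R$ is free, since $R$ is local. Multiplication by $P_i$ fixes $\Sq U_i$, whereas multiplication by $a_i$ fixes only $Ra_i$, by \eqref{eq:prod}. So $U_i$ has rank one. As the units of $R$ are squares, we can write $P_i=\frac12\beta_i\beta_i^\top$ with $\beta_i\in V\otimes R$ and $\beta_i^\top\beta_i=2$.

For an idempotent $P$, we have $PQP=2P\cdot(P\cdot Q)-P\cdot Q$. Hence $\psi$ sends $a_ia_ja_i=\frac14(\alpha_i^\top\alpha_j)^2a_i$ to $P_iP_jP_i=\frac14(\beta_i^\top\beta_j)^2P_i$. This gives $\beta_i^\top\beta_{i+1}=\pm1$, and by changing signs successively we make all these values $-1$. If $|i-j|>1$, then $P_i\cdot P_j=0$. So $P_iP_j=2P_i(P_i\cdot P_j)-P_iP_jP_i=0$, and $\beta_i^\top\beta_j=0$.

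Thus $\theta\colon\alpha_i\mapsto\beta_i$ preserves the form. The maps $\Sq\theta$ and $\psi$ agree on the generators $a_i$, so they are equal. In particular, $\theta$ is invertible.
\end{proof}

\subsection{Algebras of type $3^n\colon W$}\label{sec:torus}
Let $D=D(\Phi)$ as in Example~\ref{ex:weyl}, and let $K=k[\omega]$ be the quadratic \'etale algebra defined by $\omega^2+\omega+1=0$. For $\alpha\in\Phi$, put
\[ h_\alpha=h_{-\alpha}=\tfrac23\sum_{t\in\F_3}[\alpha,t],\qquad e_\alpha=\tfrac23\sum_{t\in\F_3}\omega^t[\alpha,t]. \]
These elements form a basis of $M\otimes K$. The conjugation of $K$ fixes $h_\alpha$ and swaps $e_\alpha$ with $e_{-\alpha}$. For $(\alpha,\beta)=-1$, the products of points are
\begin{align*}
4[\alpha,r]\cdot[\alpha,s]&=[\alpha,r]+[\alpha,s]-[\alpha,-r-s]+3\delta_{rs}[\alpha,r],\\
4[\alpha,r]\cdot[\beta,s]&=[\alpha,r]+[\beta,s]-[\alpha+\beta,r+s].
\end{align*}
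Summing these against powers of $\omega$ gives
\begin{equation}\label{eq:table}
\begin{aligned}
h_\alpha\cdot h_\alpha&=h_\alpha,&\qquad h_\alpha\cdot h_\beta&=\tfrac12(h_\alpha+h_\beta-h_{\alpha+\beta}),\\
h_\alpha\cdot e_\alpha&=e_\alpha,& h_\alpha\cdot e_\beta&=\tfrac12e_\beta,\\
e_\alpha\cdot e_\alpha&=0,& e_\alpha\cdot e_\beta&=-\tfrac12e_{\alpha+\beta},\\
e_\alpha\cdot e_{-\alpha}&=\tfrac12h_\alpha,& e_\alpha\cdot e_{-\beta}&=0.
\end{aligned}
\end{equation}
Elements that belong to orthogonal roots have product zero. So $M\otimes K$ is graded by $\Lambda$, with $\deg h_\alpha=0$ and $\deg e_\alpha=\alpha$.

Let $\mathbf S$ be the torus of norm one elements of $K$, and put $\mathbf T=\Hom(\Lambda,\mathbf S)\cong\mathbf S^n$. A point $\chi$ of $\mathbf T$ acts on the graded algebra by fixing $h_\alpha$ and multiplying $e_\alpha$ by $\chi(\alpha)$. This commutes with conjugation, so $\mathbf T$ acts on $M$. An element $\rho\in\Aut(\Phi)$ acts by $[\alpha,t]\mapsto[\rho\alpha,t]$, which sends $e_\alpha$ to $e_{\rho\alpha}$. Together these actions embed $\mathbf T\rtimes\Aut(\Phi)$ in $\bAut(M)$.

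\begin{theorem}\label{thm:torus}
If $\Phi\neq A_2$, then $\bAut(M(3^n\colon W))=\mathbf T\rtimes\Aut(\Phi)$.
\end{theorem}
\begin{proof}
We may assume that $k=\bar k$ and take $\omega\in k$, so that $\mathbf T=\Hom(\Lambda,\mathbf G_m)$. Let $\alpha_1,\dots,\alpha_n$ be a base of $\Phi$. The lines $L_{\alpha_i}$ generate $D$, and hence $M$.

If $L_\alpha=\{a,b,c\}$, then $X_a\subseteq k(b-c)$. This is clear for $A_1$. In rank at least $3$ it follows from Corollary~\ref{cor:vertical}, since $L_\alpha$ is the only vertical line through $a$ by Proposition~\ref{prop:weyl}. Now suppose that a derivation $d$ kills $a$, and write $d(b)=\mu(a-c)$. Then $3\mu=\phi(a,d(b))=0$ by Lemma~\ref{lem:rel}(iii). So $d$ kills $b$, and likewise $c$. A derivation is therefore determined by its values at the $n$ points $[\alpha_i,0]$, and $\dim\Der(M)\le n$. By Lemma~\ref{lem:scheme}, $\bAut(M)$ is smooth with identity component $\mathbf T$.

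Any automorphism $\psi$ thus normalizes $\mathbf T$. It induces an automorphism of the character group $\Lambda$ that preserves the set $\Phi$ of non-zero weights. After composing with an element of $\Aut(\Phi)$, we may assume that $\psi(e_\alpha)=\lambda_\alpha e_\alpha$ for all $\alpha$. After composing with an element of $\mathbf T(k)$, we may also assume that every $\lambda_{\alpha_i}$ is $1$. The relation $(e_\alpha\cdot e_{-\alpha})\cdot e_\alpha=\frac12e_\alpha$ gives $\lambda_\alpha\lambda_{-\alpha}=1$. So $\psi$ fixes $e_{\pm\alpha_i}$ and $h_{\alpha_i}$, which span $kL_{\alpha_i}$. Hence $\psi=1$, and Lemma~\ref{lem:scheme} completes the proof.
\end{proof}

For $\Phi=A_2$ and $\alpha=\epsilon_i-\epsilon_j$, the table \eqref{eq:table} is that of the matrices $h_\alpha=E_{ii}+E_{jj}$ and $e_\alpha=-E_{ij}$ under the Jordan product. So $M$ is the Jordan algebra of hermitian $3\times3$ matrices over $K$, as found in \cite{DMR}. Let $\mathbf{PGU}_3$ be the projective unitary group of the standard hermitian form on $K^3$.

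\begin{proposition}\label{prop:A2}
If $\Phi=A_2$, then $\bAut(M)=\mathbf{PGU}_3\rtimes\Z/2\Z$, where the second factor acts by transposing matrices.
\end{proposition}
\begin{proof}
The right side is a smooth closed subgroup of dimension $8$. Over $\bar k$, it becomes the group generated by $\mathbf{PGL}_3$ and transposition, acting on all $3\times3$ matrices. By theorems of Herstein \cite{herstein56,herstein57}, every Jordan automorphism of a simple ring of characteristic not $2$ or $3$ is an automorphism or an anti-automorphism, and every Jordan derivation is a derivation. The linear automorphisms and derivations of a matrix algebra are inner, so Lemma~\ref{lem:scheme} applies.
\end{proof}

\subsection{Arbitrary Matsuo algebras}
We now collect the results.

\begin{theorem}\label{thm:main}
Let $\kar k\neq2,3$, and let $A$ be a finite-dimensional Matsuo algebra over $k$ with parameter $\eta$. Then $\bAut(A)$ is smooth, and its identity component is the product of those of the connected summands of $A$. If $\eta\neq\frac12$, then $\bAut(A)$ is finite. If $A=M_{1/2}(G,D)$ is connected, then $\bAut(A)$ is
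\begin{enumerate}
\item $\mathbf O(V)/\boldsymbol\mu_2$ if $G$ has type $S_n$,
\item $\mathbf T\rtimes\Aut(\Phi)$, with $\mathbf T$ a torus of dimension $n$, if $G$ has type $3^n\colon W$ for an irreducible simply laced root system $\Phi\neq A_2$ of rank $n$,
\item $\mathbf{PGU}_3\rtimes\Z/2\Z$ if $D$ is an affine plane,
\item finite in all other cases.
\end{enumerate}
\end{theorem}
\begin{proof}
Items (i)--(iii) are Theorems~\ref{thm:sym} and~\ref{thm:torus} and Proposition~\ref{prop:A2}. In case (iv), $\Der(A)=0$ by Theorem~\ref{thm:class}, so $\bAut(A)$ is smooth and finite.

In general, a derivation $d$ satisfies $a\cdot d(a)=\frac12d(a)$ for every point $a$. The eigenvalues of multiplication by $a$ lie in $\{1,0,\eta\}$, so $d=0$ if $\eta\neq\frac12$. The same equation shows that $d$ preserves each connected summand. So $\Der(A)$ is the direct sum of the derivation algebras of the summands, and Lemma~\ref{lem:scheme} applies to the product of their automorphism groups.
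\end{proof}

\end{document}
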